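\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp Asymptotic Law for the Frequency Gap of the Liouvillian
in a Non-integrable Pendulum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the frequency gap at the $M/N$ resonances of a rotating pendulum coupled with strength $\lambda$ to a harmonic oscillator. Asano, Noba and Petrosky argued from a formal series that this gap is at least of order $\lambda^N$, and measured it as the lowest frequency of regular motion in the resonance island. We define the gap as the infimum of the libration frequency over all invariant tori that surround the center of the island. We prove that it is asymptotic to $2\nu_0^2/\Omega_0$, where $\nu_0\propto\lambda^{N/2}$ is the libration frequency at the center and $\Omega_0$ is the frequency of the resonant periodic orbit. This gives the exponent $N$, the coefficient and an error bound. The law holds for every rotational resonance with $M\ge N$, for all frequency ratios of the model outside a closed countable set. For $M<N$ it holds provided that two constants do not vanish.
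\end{abstract}

\maketitle

\begin{quotation}
A weak coupling turns a resonant torus into a chain of islands, and the degenerate zero eigenvalue of the Liouvillian into multiples of a slow libration frequency. In an integrable approximation this frequency falls to zero at the edge of an island. In the true system a chaotic layer removes the outermost tori, and a lowest frequency remains. The layer is exponentially thin, but the frequency depends only on the logarithm of its width, so that the lowest frequency follows a power law. Here we prove this law and find its coefficient.
\end{quotation}

\section{Introduction}

This paper concerns the pendulum with two degrees of freedom studied by Asano, Noba and Petrosky \cite{ANP}. With the dimensionless time $\tau$, its Hamiltonian is
\begin{equation}
H=Y^2+\sin^2\frac{\Theta}{2}+\frac{I}{\kappa}
-\lambda\sqrt{\kappa I}\,\cos\Theta\cos\varphi .
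\label{H}
\end{equation}
Here $(\Theta,Y)$ are canonical variables of the pendulum, $(\varphi,I)$ are the angle and action of an oscillator of frequency $1/\kappa$, and $0<\lambda\ll1$.

At the $M/N$ resonance the zero eigenvalue of the unperturbed Liouvillian is infinitely degenerate. By counting powers in the series for the collision operator, Ref.~\onlinecite{ANP} concludes that the coupling opens a frequency gap whose lower bound is proportional to $\lambda^N$. That paper identifies the gap numerically with the lowest frequency of regular motion in the island. Its argument is formal, and gives neither an upper bound nor a coefficient.

Our first purpose is to prove that this lowest frequency $g$ obeys
\begin{equation}
g=\frac{2\nu_0^2}{\Omega_0}\,[1+o(1)],\qquad
\Omega_0=\frac{1}{\kappa M},\qquad \nu_0\propto\lambda^{N/2},
\label{law}
\end{equation}
where $\nu_0$ is the libration frequency at the center of the island. The proof requires that a resonant coefficient and a Stokes constant be non-zero. Our second purpose is to prove that they are non-zero, for rotational resonances with $M\ge N$ of arbitrary order and all $\kappa$ outside a countable set.

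The mechanism behind Eq.~(\ref{law}) is Chirikov's \cite{Chirikov}, and the formula can be guessed from his heuristic estimate of the period in a chaotic layer. Upper bounds on separatrix splitting were proved by Fontich and Sim\'o \cite{FS}, and tori exponentially close to separatrices are discussed by Biasco and Chierchia \cite{BC}. Results of this kind bound $g$ only from above. The relation between the width of the layer and the splitting was studied by Lazutkin, by Treschev, and by Sim\'o and Vieiro \cite{Lazutkin,Treschev,SV}. Asymptotic formulas for the splitting are known for the standard map, its generalizations, and classes of rapidly forced systems \cite{Gelfreich,BFGS,BGM}. They contain Stokes constants whose non-vanishing is a separate problem. We know of no earlier proof of Eq.~(\ref{law}), or of a lower bound of order $\lambda^N$, for the system (\ref{H}).

We use Lazutkin's idea of an inner equation \cite{Gelfreich}, and Sauzin's treatment of the splitting by a transport equation \cite{Sauzin}. The idea of proving that a Stokes constant is non-zero by positivity is due to Suris, and to Gelfreich and Sauzin \cite{Suris,GS}. We adapt it to resonances of any order by means of a truncated Borel transform. Tree expansions and their cancellations are familiar from Refs.~\onlinecite{Gallavotti,BG}.

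The paper is arranged in the following way.

\noindent Section~\ref{pendulum} reduces the motion near a resonance to a slow pendulum.

\noindent Section~\ref{liouvillian} defines the gap and states the results.

\noindent Section~\ref{sepmap} constructs the separatrix map.

\noindent Section~\ref{gap} is the central part, and derives matching upper and lower bounds for the gap.

\noindent Section~\ref{comparison} evaluates the coefficient for $N=1$ and discusses the published numerical data.

\noindent Section~\ref{summary} summarizes the results and their limits.

\noindent The Appendices prove the splitting estimate and the non-vanishing of the two constants.

\noindent Throughout, $C$ and $c$ denote positive constants independent of $\lambda$.

\section{The Pendulum near a Resonance}
\label{pendulum}

A rotating pendulum of energy $e>1$ has the frequency $\omega_1(e)=\pi\sqrt e/K(e^{-1/2})$, with $\omega_1'>0$. Fix coprime positive integers $M,N$ and define $e_*$ by $M\omega_1(e_*)=N/\kappa$. Fix a total energy $\cE>e_*$ and put $I_*=\kappa(\cE-e_*)$. We introduce
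\begin{equation}
\Theta=Nt,\quad \varphi=Mt+\phi,\quad I=I_*+y,\quad
a=\lambda e^{i\phi},\quad b=\lambda e^{-i\phi}.
\end{equation}
Solving $H=\cE$ for $Y>0$, we find that $(\phi,y)$ evolves in the time $t$ with the Hamiltonian
\begin{equation}
\cH=-My-N\Big[e_*-\frac y\kappa-\sin^2\frac{Nt}{2}
+\frac{\sqrt{\kappa I}}{2}\,(ae^{iMt}+be^{-iMt})\cos Nt\Big]^{1/2}.
\label{reduced}
\end{equation}
It is holomorphic near $y=a=b=0$, for $t$ in a complex strip. It is $2\pi$-periodic in $t$ and reversible, that is, even under $(\phi,t)\to(-\phi,-t)$.

We remove the dependence on $t$ by canonical averaging, degree by degree in $(a,b)$. At degree zero this leaves a function $\bar\cH(y)$ with
\begin{equation}
\bar\cH'(y)=-M+\frac{N}{\kappa\,\omega_1(e_*-y/\kappa)},\qquad
\bar\cH'(0)=0,\quad \bar\cH''(0)>0 .
\end{equation}
A term $a^jb^le^{ikt}$ with $k\ne0$ has the divisor $k+(j-l)\bar\cH'(y)$, which is bounded away from zero for small $y$ at any fixed degree. Every term satisfies $k\equiv(j-l)M \pmod N$, so $k=0$ requires that $N$ divide $j-l$. Generating functions of zero mean preserve reality and reversibility. After finitely many steps, keeping the names of the variables, we obtain
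\begin{equation}
\cH=\cK(y,a^N+b^N,ab)+O\big((|a|+|b|)^{4N}\big).
\label{normal}
\end{equation}

The \emph{resonant coefficient} $A$ is the derivative of $\cK$ with respect to its second argument at the origin. Suppose that $A\neq0$. The shift $(\phi,t)\to(\phi+\pi/N,t+j\pi/N)$ with $Mj\equiv-1\pmod N$ preserves reversibility and reverses the sign of $A$. We may therefore take $A<0$, and we set
\begin{equation}
B=-2N^2A\,\bar\cH''(0),\qquad \psi=N\phi,\qquad x=2\lambda^N(1+\cos\psi).
\end{equation}
Regard $\cK$ as a function of $y$ and $x$. It has saddles at $\psi=\pm\pi$, $y=y_\lambda$, where $\cK_y(y_\lambda,0)=0$. We subtract a constant so that $\cK=0$ there. The Lyapunov exponent $\ep$ of these saddles satisfies
\begin{equation}
\ep^2=-2N^2\cK_x\cK_{yy}\,\lambda^N=B\lambda^N[1+O(\lambda)],
\label{eps}
\end{equation}
with the derivatives taken at a saddle.

In the variable $\hat y=N\cK_{yy}(y-y_\lambda)/\ep$ and the slow time $\ep t$, the function $\cK$ becomes $\hat y^2/2-(1+\cos\psi)+O(\ep)$. The remainder in Eq.~(\ref{normal}) becomes $O(\ep^6)$. Hence the period map $F$ from $t=0$ to $t=2\pi$ is
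\begin{equation}
F(\psi,\hat y)=(\psi,\hat y)+2\pi\ep\,(\hat y,-\sin\psi)+O(\ep^2)
\label{F}
\end{equation}
on bounded complex sets. It has an elliptic fixed point $O$ near the origin. It also has saddles $S_\pm$ near $(\pm\pi,0)$, with multipliers $\exp\{\pm2\pi\ep[1+O(\ep^6)]\}$.

\section{Eigenvalue Problem of the Liouvillian on Invariant Tori}
\label{liouvillian}

Consider an $F$-invariant Jordan curve in the $(\psi,y)$ plane that surrounds $O$, and whose closed interior contains neither $S_+$ nor $S_-$. We call the torus swept out by this curve a \emph{librational torus}. No smoothness is assumed. The \emph{libration frequency} $\nu>0$ of a trajectory on it is its mean angular speed about $O$ in the physical time $\tau$. On such a torus $\varphi-Mt$ is bounded and $d\varphi/d\tau=1/\kappa+O(\lambda)$. The mean value of $dt/d\tau$ is therefore
\begin{equation}
\Omega=\Omega_0[1+O(\lambda)].
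\label{Omega}
\end{equation}

If the motion on the torus is quasi-periodic, the Liouvillian $L_H=i\{H,\ \}$ restricted to it has the eigenvalues $m\nu+n\Omega$ with integers $m,n$. These numbers are dense, so a gap cannot refer to the whole spectrum. The degenerate zero modes of the unperturbed system are the functions that do not depend on the fast phase. They correspond to $n=0$, where the non-zero eigenvalues nearest to zero are $\pm\nu$. We thus define the frequency gap by
\begin{equation}
g=\inf\{\nu:\ \text{trajectories on librational tori with } H=\cE\}.
\end{equation}
This is a precise form of the quantity $\omega^{\min}_{M,N}$ measured in Ref.~\onlinecite{ANP}.

Setting $b=0$ in Eq.~(\ref{reduced}) gives a complex system in $(y,a)$ that does not contain $\lambda$. We call it the \emph{inner system}. Its first Stokes constant $\chi$ is defined in Eq.~(\ref{chi}) below. We state our conclusions before deriving them.

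\medskip\noindent\textbf{Result 1.} \emph{If $A\ne0$ and $\chi\ne0$, then, as $\lambda\to0$,}
\begin{equation}
g=\frac{2B}{\kappa M}\,\lambda^N
\Big[1+O\Big(\lambda+\lambda^{N/2}\log\frac1\lambda\Big)\Big].
\label{main}
\end{equation}
\emph{Under the condition $A\neq0$ alone, there is an analytic librational torus with a Diophantine rotation number whose frequency $\nu$ is given by the right-hand side.}

\medskip\noindent\textbf{Result 2.} \emph{Let $M\ge N$. Then $A\ne0$ and $\chi\neq0$ for all $\kappa>0$ outside a closed countable set. This set does not depend on $\cE$ and is bounded away from $\kappa=0$.}
\medskip

Linearization at $O$ gives $\nu_0=\ep\Omega_0[1+O(\lambda)]$, so Eq.~(\ref{main}) implies Eq.~(\ref{law}). Result 1 is derived in the next two sections and Appendix~\ref{appA}. Result 2 is proved in Appendices~\ref{appB} and \ref{appC}.

\section{Separatrix Map}
\label{sepmap}

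We use Moser's normal form \cite{Moser}. Near a saddle with positive multipliers, a real-analytic area-preserving map is, in suitable analytic canonical coordinates $(\xi_1,\xi_2)$, the time-one map of a Hamiltonian that depends only on $\xi_1\xi_2$. The size of the chart and its bounds are uniform over compact families of such maps.

We apply this to $F^{\lfloor1/\ep\rfloor}$, which converges as $\ep\to0$ by Eq.~(\ref{F}). The map $F$ commutes with this iterate, and so takes the same form in the same chart. (For such uniform charts see also Ref.~\onlinecite{FS}.) We choose the charts at $S_\pm$ as mirror images. We write $F$ in them as the time-$2\pi\ep$ map of a Hamiltonian $-h$, where $h=0$ at the saddle and $h>0$ in the quadrant facing $O$.

Near each incoming and outgoing branch, let $\vartheta$ be the time of this flow measured from a fixed transversal, scaled so that $F$ adds $2\pi$ to it. The passage by a saddle preserves $h$, and the outgoing phase is related to the incoming one by
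\begin{equation}
\vartheta\mapsto\vartheta-\Lambda(h),\qquad
\ep\Lambda(h)=\alpha_1(h)\log\frac1h+\alpha_2(h).
\label{passage}
\end{equation}
Here $\alpha_1,\alpha_2$ are holomorphic and uniformly bounded near $h=0$, and $\alpha_1(0)=1+O(\ep^6)$.

Let $j=1$ label the upper separatrix, from $S_-$ to $S_+$, and $j=2$ the lower one. By $O(1/\ep)$ iterations we extend the outgoing and incoming coordinates until they overlap near $\psi=0$. The transition $(\vartheta,h)\mapsto(\vartheta',h')$ is holomorphic for $|\Im\vartheta|<c/\ep$ and $|h|<c$. The differences $\vartheta'-\vartheta$ and $h'-h$ are $2\pi$-periodic in $\vartheta$ and are $O(1/\ep)$. Their non-constant Fourier parts are therefore $O(e^{-c/\ep})$ for $|\Im\vartheta|\le2$.

The flux $\oint h'd\vartheta'-\oint h\,d\vartheta$ is independent of $h$, because the transition preserves area. The reflection $\vartheta\to-\vartheta$ conjugates the transition to its inverse, so the flux is zero. It follows that
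\begin{equation}
\vartheta'=\vartheta+c_j(h)+O(e^{-c/\ep}),\qquad
h'=h+\Delta_j(\vartheta)+O(he^{-c/\ep}),
\label{glue}
\end{equation}
with $dc_j/dh=O(1/\ep)$. Moreover, $\Delta_j$ has mean zero with respect to a weight $1+o(1)$.

The function $\Delta_j$ measures the splitting of the separatrix. Put $\delta=e^{-\pi/(2\ep)}$. In Appendix~\ref{appA} we prove that, for some $C_0>0$,
\begin{align}
|\Delta_1|,\ |\Delta_2|&\le\ep^{-C_0}\delta\quad\text{for }|\Im\vartheta|\le1,
&&\text{if }A\ne0,\label{up}\\
\max_{\vartheta\in\mathbb R}|\Delta_1|&\ge\ep^{C_0}\delta,
&&\text{if also }\chi\ne0.\label{low}
\end{align}

\section{Frequency Gap in Liouvillian Spectrum}
\label{gap}

An orbit that passes a saddle at the level $h$ makes half a turn around $O$ in the time $\Lambda(h)+O(1/\ep)$. If $h$ differs from $\delta$ by a fixed power of $\ep$, the corresponding angular speed in the time $t$ is
\begin{equation}
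\frac{\pi}{\Lambda(h)+O(1/\ep)}=2\ep^2\Big[1+O\Big(\ep\log\frac1\ep\Big)\Big].
\label{speed}
\end{equation}
By Eqs.~(\ref{eps}) and (\ref{Omega}), this gives the frequency in Eq.~(\ref{main}). It thus suffices to construct a torus at one such level, and to show that no torus reaches below another such level.

We begin with the construction. Put $h=h_0(1+\ep X)$ with $h_0=\ep^{-C_0-2}\delta$. Equation (\ref{passage}) gives $\Lambda(h)=\Lambda(h_0)-X+o(1)$. By Eqs.~(\ref{glue}) and (\ref{up}), each transition changes $X$ by $O(\ep)$. The map for one full turn is therefore
\begin{equation}
(\vartheta,X)\mapsto(\vartheta+\alpha+2X,\ X)+o(1),
\label{twist}
\end{equation}
where $\alpha$ is real and the error is uniform for $|\Im\vartheta|\le1/2$, $|X|\le1/8$. This map preserves area and has zero flux, so every essential closed curve meets its image.

Moser's twist theorem \cite{SM} states that a real-analytic map of this form with this intersection property has an analytic invariant graph with a Diophantine rotation number, once the error is small enough. The required smallness is uniform in $\alpha$. The images of the graph in the successive charts join into an analytic $F$-invariant curve around $O$. Its mean number of iterations per turn equals the Diophantine number up to sign and an integer. Its angular speed is given by Eq.~(\ref{speed}). This proves the second statement of Result 1, and the upper bound for $g$.

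We now assume $\chi\ne0$ and consider an arbitrary librational torus. The closed disk $U$ bounded by its curve is compact and invariant, and avoids the saddles. Hence it avoids their stable and unstable manifolds. By reversibility these manifolds meet on $\psi=0$, so four arcs of them enclose a region containing $U$. In particular, every orbit in $U$ passes the saddles with $h>0$. Outside the saddle charts, Eq.~(\ref{F}) shows that the polar angle about $O$ advances clockwise by at least $c\ep$ per iteration in this region. Every orbit in $U\setminus\{O\}$ therefore turns around $O$, and only a small $h$ can delay it.

We need an elementary consequence of Eq.~(\ref{up}). If $\Delta_j\ge-s$ on the real axis, its zero mean gives $\int|\Delta_j|\,d\vartheta\le Cs$. Its derivative is $O(\ep^{-C_0}\delta)$, and so
\begin{equation}
\Delta_j\ge-s\quad\Longrightarrow\quad
\max|\Delta_j|\le C(s\,\ep^{-C_0}\delta)^{1/2}.
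\label{onesided}
\end{equation}
Define
\begin{equation}
h_1=\ep^{3C_0+1}\delta,\qquad h_2=\ep^{7C_0+3}\delta .
\end{equation}
Equations (\ref{low}) and (\ref{onesided}) give a phase $\vartheta^*$ with $\Delta_1(\vartheta^*)<-2h_1$. An orbit that leaves $S_-$ with this phase and $h\le h_1$ arrives at $S_+$ with $h<0$. By reversibility, an orbit that enters $S_+$ with the phase $-\vartheta^*$ and $h\le h_1$ has come from $h<0$. Neither orbit lies in $U$. We call these two segments the \emph{barriers}.

We claim that no orbit in $U$ passes $S_+$ with $h\le h_2/4$. Suppose that one does. The lift of $F$ acts properly on the universal cover of $U\setminus\{O\}$, because the polar angle advances uniformly along orbits. The space of lifted orbits is thus path-connected and non-compact. Fix one lift of the chart at $S_+$. The orbits that cross it with $h\le h_2$ form a compact set, and those with $h<h_2$ form an open set. A path leaving the compact set gives a continuous family of orbits in $U$ along which $h$ runs from $h_2/4$ to $h_2$ and stays between these values.

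For this family, let $\vartheta_0$ be the phase on entering $S_+$, and $\vartheta_1=\vartheta_0-\Lambda(h)$ the phase on leaving it. Let $h'$ and $\vartheta_2$ be the level and phase on next leaving $S_-$. We lift all phases continuously to the real line. Then
\begin{equation}
\vartheta_2=\vartheta_0-\Lambda(h)-\Lambda(h')+c_2(0)+o(1).
\label{three}
\end{equation}

The barrier at $S_+$ confines $\vartheta_0$ to an interval of length $2\pi$. Hence $\vartheta_1$ sweeps an interval of length at least $\ep^{-1}\log4-C$, and in particular takes every value modulo $2\pi$. Since $h'>0$, Eq.~(\ref{glue}) gives $\Delta_2\ge-2h_2$. Equation (\ref{onesided}) then gives $h'\le h_1$ along the whole family. The barrier at $S_-$ therefore confines $\vartheta_2$ to an interval of length $2\pi$ as well.

On the other hand, $\Delta_2$ has a zero in every period. Whenever $\vartheta_1$ is such a zero, we have $h'=h[1+O(e^{-c/\ep})]$, and Eq.~(\ref{three}) becomes
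\begin{equation}
\vartheta_2=2\vartheta_1-\vartheta_0+c_2(0)+o(1).
\end{equation}
Two of these zeros are more than $1/\ep$ apart. This contradicts the confinement of $\vartheta_0$ and $\vartheta_2$, and the claim follows.

Applying the claim to the mirror image of $U$ gives the same bound at $S_-$. Every half turn in $U$ thus takes a time of at most $\Lambda(h_2/4)+O(1/\ep)$, with constants independent of the torus. By Eq.~(\ref{speed}) this is the lower bound for $g$, and Result 1 follows.

\section{Comparison with Earlier Numerical Results}
\label{comparison}

For any $N$, the coefficient $B$ is obtained from the finite averaging procedure of Section~\ref{pendulum}. For $N=1$ it has a closed form. Let $K$, $K'$ and $E$ be the complete elliptic integrals of modulus $e_*^{-1/2}$. The $M$th cosine coefficient of $\cos\Theta$ in the angle variable of the pendulum is $2M\omega_1^2/\sinh(\pi MK'/K)$. First-order averaging gives
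\begin{equation}
A=-\frac{\sqrt{\cE-e_*}}{2\sinh(\pi MK'/K)},\qquad
\bar\cH''(0)=M^2\omega_1'(e_*).
\end{equation}
Thus $A$ never vanishes for $N=1$, and Eq.~(\ref{main}) reads
\begin{equation}
g=\frac{\pi^2M^2E\sqrt{\cE-e_*}}{(1-1/e_*)\,K^3\sinh(\pi MK'/K)}\;\lambda\,
\Big[1+O\Big(\sqrt\lambda\log\frac1\lambda\Big)\Big].
\end{equation}

For the rotational resonances $1/1$, $3/2$ and $4/3$ at $\kappa=1/3$, Ref.~\onlinecite{ANP} reports the fitted exponents $1.115$, $2.102$ and $3.129$. All three resonances have $M\ge N$, and the exponents are close to $N$. Those data have $\lambda\ge1/50$, where our error term need not be small, so we do not compare prefactors. We have performed no numerical calculations of our own.

\section{Summary and Concluding Remarks}
\label{summary}

We have proved that the lowest libration frequency in the $M/N$ island is asymptotic to $2\nu_0^2/\Omega_0$, under two conditions that we verify for $M\ge N$ outside a countable set of $\kappa$. One factor $\lambda^{N/2}$ is the frequency scale of the island. The other is the reciprocal of the logarithm of the width of the chaotic layer. The value of the Stokes constant affects only the error term.

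Reference~\onlinecite{ANP} leaves open how the gap is related to the size of the island. By Section~\ref{pendulum}, the full width of the island in $I$ is $\delta I=4\ep[1+o(1)]/(N\bar\cH''(0))$. Result 1 therefore gives
\begin{equation}
g=\frac{N^2\,\bar\cH''(0)^2}{8\kappa M}\,(\delta I)^2\,[1+o(1)].
\end{equation}

Three questions remain. We have not located the exceptional values of $\kappa$, if any exist, and in particular we have not excluded $\kappa=1/3$. For rotational resonances with $M<N$, Result 1 holds but we have not verified its hypotheses. Resonances at which the unperturbed pendulum itself librates have not been treated.

\appendix

\section{Size of the Splitting}
\label{appA}

We prove Eqs.~(\ref{up}) and (\ref{low}). The inner system is treated at the same time, as the case $\ep=0$. In that case we use neither reality nor reversibility, and everything depends holomorphically on any parameters.

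\subsection{Coordinates along the complex separatrix}

Define $\eta$ by $x=\lambda^N\eta^2/\ep^2$, which means $a^N=\eta^2/B$ in the inner system. Since $\cK_x\cK_{yy}\neq0$, the level $\cK=0$ is a curve $y=y_0(\eta)$, holomorphic in a fixed disk. With a suitable sign of $\eta$, we have on this curve $N\cK_y=\eta\,m(\eta)$, where $m=1+O(\eta)$. We parametrize the upper separatrix by
\begin{equation}
e^{i\psi}=-\coth^2\frac{\ep z}{2},\qquad
\eta=\frac{d\psi}{dz}=\frac{2i\ep}{\sinh\ep z}.
\end{equation}
The real separatrix is $\Im z=\pi/(2\ep)$. At fixed $z$, the limit $\ep\to0$ gives $\eta=2i/z$, $a^N=-4/(Bz^2)$ and $b=0$.

The time $T$ of the flow of $\cK$ is defined by $dz/dT=m(\eta)$ and $z(iR_0)=iR_0$, where $R_0$ is a large constant. Integration along straight segments gives
\begin{equation}
|z-T|\le C\log(1+|T-iR_0|/R_0)
\end{equation}
for $R_0\le\Im T\le2/\ep$ and $|\Re T|\le3/\ep$. For $\ep>0$ the function $m$ is real on the imaginary axis. Hence the real point $\psi=0$ is reached at $T=iL$, with
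\begin{equation}
L=\frac{\pi}{2\ep}+O\Big(\log\frac1\ep\Big).
\label{L}
\end{equation}
Reflection in $\Im T=L$ extends the parametrization to the rectangle $R_0\le\Im T\le2L-R_0$, $|\Re T|\le3/\ep$. For $\ep=0$ the rectangle is a half-plane and $L=\infty$. Let $r$ be the reciprocal of the distance from $T$ to $\{0,2iL\}$. Then $|\eta|$ is comparable to $r$, and $|a|^N+|b|^N\le Cr^2$.

The momentum conjugate to $T$ is $\cP=(y-y_0(\eta))\,d\phi/dT$. Taylor's formula gives $\cK=\cP+O(\cP^2/r^2)$. By Eq.~(\ref{normal}), $\cH=\cP+O(r^8)$ for $|\cP|\le2r^5$. Cauchy estimates then give
\begin{equation}
\dot\cP=O(r^8),\qquad \dot T=1+O(r^3)\qquad\text{for }|\cP|\le r^5 .
\label{flowbox}
\end{equation}
Here and below we discard margins of bounded width in $T$. All bounds hold for $t$ in a fixed complex strip.

\subsection{Invariant graphs}

Let $\ep>0$. The region $-3/\ep\le\Re T\le-1/\ep$ is, in the slow variables, a compact part of the separatrix whose backward orbits meet no singularity. There the unstable manifold theorem, followed by a bounded slow time of flow, shows that the true unstable manifold is a graph $\cP=O(\ep^8)$.

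We continue this graph by Eq.~(\ref{flowbox}). Along horizontal lines coming from the left we have $\int r^j|dT|\le Cr^{j-1}$ for $j\ge2$, as long as $\Re T\le\min(\Im T,2L-\Im T)$. Thus $\cP=O(r^7)$, and $T-t$ changes by $O(r^2)$. By Rouch\'e's theorem the manifold remains a holomorphic graph in this domain,
\begin{equation}
\cP=\cP^u(T,t)=O(r^7),
\end{equation}
periodic in $t$. The stable manifold gives a graph $\cP^s$ in the mirror domain.

For $\ep=0$ we start from $\cP=0$ ever farther to the left, and take a limit by Montel's theorem. Consider any solution with $\cP=O(r^7)$ as $t\to-\infty$. Its vertical distance $d$ from the limiting graph satisfies $|\dot d|\le Cr^3|d|$ and tends to zero, so $d=0$. The graph is therefore unique. It follows that it is periodic in $t$ and holomorphic in parameters. It is also the locally uniform limit of the graphs for $\ep>0$.

\subsection{The difference of the graphs}

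Both graphs satisfy $\partial_t\cP+\partial_T[\cH(\cP(T,t),T,t)]=0$. Hence $D=\cP^u-\cP^s$ satisfies
\begin{equation}
D_t+(vD)_T=0,\qquad
v=\int_0^1\cH_\cP(\cP^s+sD,T,t)\,ds=1+O(r^3).
\label{transport}
\end{equation}
On the cylinder $T=i\sigma$, $t\in\mathbb R/2\pi\mathbb Z$, we seek $\zeta=T-t+\beta$ with $\zeta_t+v\zeta_T=0$. This means
\begin{equation}
\beta_t+\beta_T=f,\qquad f=(1-v)(1+\beta_T).
\end{equation}
For the harmonic $e^{ikt}$ the first equation is $\beta_k'(\sigma)-k\beta_k=if_k$. We integrate it from the upper end for $k>0$, and from the lower end for $k\le0$. In the algebra norm $\|f\|=\sum_k(\|f_k\|_{L^1}+\|f_k\|_{L^\infty})$ this gives $\|\beta_T\|\le2\|f\|$ and $\sup|\beta|\le\|f\|$. Since $\|1-v\|=O(R_0^{-2})$, the Neumann series converges, and $\beta$ is small in $C^1$. By dominated convergence, $\beta$ tends to its inner counterpart as $\ep\to0$.

By Eq.~(\ref{transport}), the form $D\,(dT-v\,dt)=(D/\zeta_T)\,d\zeta$ is closed. By Morera's theorem, $D/\zeta_T$ is a bounded holomorphic periodic function of $\zeta$:
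\begin{equation}
\frac{D}{\zeta_T}=\sum_k\Phi_ke^{ik\zeta},\qquad
\Phi_k=\frac1{2\pi}\int_0^{2\pi}vD\,e^{-ik\zeta}\,dt .
\label{Phi}
\end{equation}
The integral is independent of $\sigma$. We define
\begin{equation}
\chi=\Phi_1\big|_{\ep=0}.
\label{chi}
\end{equation}
Evaluation at a fixed $\sigma$ shows that $\Phi_1\to\chi$ as $\ep\to0$.

Along $\dot T=v$, the quantity $|D|$ changes by a bounded factor and $\Im T$ by a bounded amount. Estimates on the imaginary axis therefore extend to the common domain of the graphs. For $\ep=0$ we have $D\to0$ at infinity, so only $k\ge1$ occurs. Hence, for large $T$ with $|\Re T|\le\frac12\Im T$,
\begin{equation}
|D|\ge ce^{-\Im T}\ \text{ if }\chi\ne0,\qquad
|D|\le Ce^{-2\Im T}\ \text{ if }\chi=0 .
\label{dichotomy}
\end{equation}

For $\ep>0$, boundedness on the whole cylinder gives $D/\zeta_T=\Phi_0+O(e^{-L})$ near $\sigma=L$. Reversibility gives $D(iL,0)=0$. Thus $D=O(e^{-L})$ for bounded $T-iL$. If $\chi\neq0$, Eq.~(\ref{Phi}) at $\sigma=L$ gives $\max_t|D(iL,t)|\ge ce^{-L}$. Transport to $t=0$ gives the same lower bound at a point with $T-iL$ real and bounded.

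Near $\psi=0$ we have $dT/d\vartheta=1+o(1)$ on the unstable manifold, and $|\Delta_1|$ is comparable to $\ep^{-2}|D|$. The upper bound for $\Delta_2$ follows in the same way after reversing the signs of $\psi$ and $\eta$. With Eq.~(\ref{L}), this proves Eqs.~(\ref{up}) and (\ref{low}).

\section{Positivity in a Limiting Equation}
\label{appB}

Let $M\ge N$. As shown in Appendix~\ref{appC}, the inner system reduces for $\kappa\to0$ to
\begin{equation}
\ddot u+p(t)e^u=0,\qquad p(t)=e^{-iNt}+e^{i(M-N)t}.
\label{limit}
\end{equation}
We seek solutions of the form $u(t,w-it)$, where $u(t,w)$ is periodic in $t$. The time derivative becomes $\sD=\partial_t-i\partial_w$. We shall construct two families of solutions whose distance is at least $ce^{-w}$.

A hat denotes the Borel transform $w^{-s}\mapsto\xi^{s-1}/\Gamma(s)$, and a subscript $n$ denotes the coefficient of $e^{int}$. Products become convolutions, and $-\sD^2$ becomes multiplication by $(n+\xi)^2$.

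\subsection{The formal solution}

Write $u=\log Q(w)+u_\perp$, where $u_\perp$ has zero mean in $t$. Iterating the equation for $u_\perp$ expresses $pe^u$ as a sum over rooted trees on $m$ numbered vertices, with weight $1/m!$. Each vertex carries $\hat Q(\xi_i)$ and a harmonic $-N$ or $M-N$. Each edge carries $(n_e+\xi_e)^{-2}$ with $n_e\ne0$. Here $n_e$ and $\xi_e$ are the sums of the harmonics and of the $\xi_i$ on the side away from the root. The mean of Eq.~(\ref{limit}) is
\begin{equation}
(\log Q)''=\sum_{j\ge1}\cN_{jM},\qquad
\hat\cN_m(\xi)=\int_{\xi_1+\dots+\xi_m=\xi}k_m(\xi_1,\dots,\xi_m)\prod_i\hat Q(\xi_i),
\label{mean}
\end{equation}
because the total harmonic is congruent to $-mN$ modulo $M$. The kernels $k_m$ are symmetric, and non-negative for $\xi<1$. There are $m^{m-1}$ rooted trees, so the Taylor series of $k_m$ is majorized by $C^m(1-\xi)^{-2m}$.

For $m=M$ no proper subtree has zero harmonic, so $k_M(0)>0$. The linear part of $k_M$ vanishes. By symmetry it suffices to check this for equal $\xi_i$. Fix an unrooted tree with its harmonics, whose value at $\xi_i=0$ does not depend on the root. Consider an edge that separates $j$ vertices of total harmonic $n$ from the others. It contributes $-2j/n$ to the logarithmic derivative for $M-j$ choices of the root, and $2(M-j)/n$ for the other $j$ choices. The sum is zero.

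Put $Q=c_0w^{-2/M}e^S$, with $c_0>0$ and $k_M(0)c_0^M=2/M$. Equation (\ref{mean}) becomes
\begin{equation}
S''-\frac{2S}{w^2}=\frac{2(e^{MS}-1-MS)}{Mw^2}
+\big[\cN_M-k_M(0)Q^M\big]+\sum_{j\ge2}\cN_{jM}.
\label{S}
\end{equation}
Take $S=\sum_{s\ge2}S_sw^{-s}$. By the cancellation just proved, the right-hand side starts at $w^{-4}$. Its coefficient of $w^{-s-2}$ involves only earlier coefficients of $S$. On the left that coefficient is $[s(s+1)-2]S_s$. This determines $S$.

To prove convergence of the Borel transform we use the algebra norm
\begin{equation}
\Big\|\sum_s f_sw^{-s}\Big\|=|f_0|+\sum_{s>0}\frac{|f_s|}{\Gamma(s)}
\int_0^{9/10}\xi^{s-1}e^{-\mu\xi}\,d\xi ,
\end{equation}
with large $\mu$. The series $\hat S$ is majorized by $\frac32\xi^{-2}$ times the Borel transform of the right-hand side of Eq.~(\ref{S}). Division of a Borel transform by $\xi$ is majorized by multiplication of the series by $w$, for terms $w^{-s}$ with $s\ge2$. In the bracket, one factor $\xi$ is supplied by $k_M-k_M(0)$. Since $\|w^{-1}\|\le1/\mu$, the truncations of $S$ satisfy
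\begin{equation}
\|S_{\le s+1}\|\le C\big(\|S_{\le s}\|^2+1/\mu\big)
\qquad\text{if }\|S_{\le s}\|\le1 .
\end{equation}
By induction $\|S\|=O(1/\mu)$, and $\|Q\|=O(\mu^{-2/M})$. The tree sums for $q=-u_w$ and $f=e^u$ then converge as well, even with the weight $e^{|n|}$ on the harmonics. Thus $\hat q$ and $\hat f$ are convergent series in fractional powers for $0<\xi<9/10$. They satisfy
\begin{equation}
\xi\hat f=\hat q*\hat f,\qquad
(n+\xi)^2\hat q_n=\xi\,(p\hat f)_n,\qquad
\xi\hat Q=\hat q_0*\hat Q .
\label{volterra}
\end{equation}

Both $\hat Q$ and $\hat q_0$ are positive near $\xi=0$. As long as $\hat Q>0$, every tree is positive, and so $\hat q_0>0$. The last relation in Eq.~(\ref{volterra}) then shows that $\hat Q$ has no first zero. Consequently, on $(0,9/10)$,
\begin{equation}
\hat q_n\ge0,\qquad \hat f_n\ge0,\qquad \hat q_0>0,\qquad (p\hat f)_{-1}>0 .
\label{positive}
\end{equation}
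The last inequality needs one tree of total harmonic $-1$. For $N=1$ a single vertex suffices. For $N>1$, choose integers $j,l\ge0$ with $j(M-N)-lN=-1$, and take a star with these harmonics.

\subsection{An approximate solution with a positive residual}

Let $\varrho(\xi)$ be smooth and non-increasing, equal to $1$ for $\xi\le2/3$ and to $0$ for $\xi\ge3/4$. Define
\begin{equation}
\tilde u=\log(c_0w^{-2/M})+\int_0^\infty\frac{\varrho\hat q-2/M}{\xi}\,e^{-\xi w}d\xi,
\qquad
\tilde q=-\tilde u_w=\int_0^\infty\varrho\hat q\,e^{-\xi w}d\xi .
\end{equation}
For $\Re w\ge1$ and $|w|\to\infty$, the function $\tilde u$ has the formal solution as its asymptotic expansion, with all derivatives. In particular $\tilde q\sim2/(Mw)$.

Write the inverse Laplace transform of $e^{\tilde u}$ as $\varrho\hat f+d$. Then $d=0$ for $\xi\le2/3$. The Laplace transform of $d$ has zero asymptotic expansion on $\Re w=1$, so $e^{-\xi}d$ is a Schwartz function. By Eq.~(\ref{volterra}), the residual $\cR=\sD^2\tilde u+pe^{\tilde u}$ is the Laplace transform of $pd$. Hence, for every $l$,
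\begin{equation}
|\cR|+|\cR_w|\le C_l|w|^{-l}e^{-\frac23\Re w}.
\label{residual}
\end{equation}

The identity $-\partial_we^{\tilde u}=\tilde qe^{\tilde u}$ gives
\begin{equation}
\xi d=(\varrho\hat q)*d+\big[(\varrho\hat q)*(\varrho\hat f)-\varrho\,(\hat q*\hat f)\big].
\end{equation}
For $0\le\xi'\le\xi\le1$, one of $\xi'$ and $\xi-\xi'$ is at most $2/3$. Thus $\varrho(\xi')\varrho(\xi-\xi')\ge\varrho(\xi)$, and all harmonics of the bracket are non-negative. Iteration of this Volterra equation gives $d_n\ge0$ on $[2/3,1]$. On $[3/4,1]$ the subtracted term vanishes, and Eq.~(\ref{positive}) gives $(pd)_{-1}>0$. We conclude that
\begin{equation}
J\equiv\big[(\varrho\hat q)*(pd)\big]_{-1}(1)>0 .
\end{equation}
Fourier inversion selects $\xi=-n$ in the $n$th harmonic, and yields
\begin{equation}
\int_{-\infty}^{\infty}(\tilde q\cR)(t,w-it)\,dt=2\pi Je^{-w}+O(e^{-2\Re w}).
\label{melnikov}
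\end{equation}

\subsection{Exact solutions and their distance}

Put $u=\tilde u+V$ and $W=\tilde q\,\sD V-V\sD\tilde q$. Since $\sD^2\tilde q+pe^{\tilde u}\tilde q=-\cR_w$, Eq.~(\ref{limit}) is equivalent to
\begin{equation}
\sD W=-\tilde q\cR+V\cR_w-pe^{\tilde u}\tilde q\,(e^V-1-V),\qquad
\sD(V/\tilde q)=W/\tilde q^2 .
\end{equation}
Integrate both equations from $t=-\infty$, in the domain $\Re w>R$, $\Im w>-\Re w$. Use the norm $\sup|w|^4e^{\frac23\Re w}|V|$. On its unit ball, the right-hand side of the first equation and its Lipschitz constant are $O(|w|^{-9}e^{-\frac23\Re w})$. The two integrations and the factors $\tilde q$ lose three powers of $|w|$. For large $R$ we thus have a contraction, and obtain a solution $V^u$. Integration from $+\infty$ gives $V^s$ in the mirror domain. At $t=0$ and real $w\to\infty$, Eqs.~(\ref{residual}) and (\ref{melnikov}) give
\begin{equation}
W^u-W^s=-2\pi Je^{-w}+O(e^{-4w/3}).
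\label{Wdiff}
\end{equation}

Let $\Gamma^{u,s}(w)$ be the points $(u,\sD u)$ of these solutions at $t=0$. Suppose that $\Gamma^s(w')$ is within $e^{-w}$ of $\Gamma^u(w)$. Comparison of the first components gives $w'-w=O(e^{-2w/3})$. The bounded linear form $(V,\sD V)\mapsto W$ annihilates the tangent of the approximate curve $(\tilde u,\sD\tilde u)$. Its value on $\Gamma^s(w')-\Gamma^s(w)$ is therefore $O(e^{-4w/3})$. By Eq.~(\ref{Wdiff}),
\begin{equation}
\operatorname{dist}\big(\Gamma^u(w),\Gamma^s\big)\ge ce^{-w}.
\label{dist}
\end{equation}

\section{Non-vanishing of the Two Constants}
\label{appC}

\subsection{A criterion independent of coordinates}

An \emph{unstable family} of an inner system is a function $\Gamma^u(t,w)=(y,a)$ with the following properties. It is $2\pi$-periodic in $t$, and holomorphic for $\Re w>R$, $\Im w>-\frac12\Re w$. The curves $\Gamma^u(t,w-it)$ are solutions. As $|w|\to\infty$, $y$ tends uniformly to zero and $w^2a^N$ tends uniformly to a nowhere vanishing function of $t$. A \emph{stable family} is defined in the mirror domain, on the same branch of $a$. The $N$ branches are equivalent, by the symmetry $(\phi,t)\to(\phi-2\pi M/N,t+2\pi/N)$.

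Such families exist if and only if $A\ne0$. If $A\ne0$, parametrize the graph $\cP^u$ by $iw=\lim_{s\to-\infty}[T(t+s)-s]$, and similarly for $\cP^s$. If $A=0$, a solution in such a family would satisfy $\dot y=O(|y||t|^{-2}+|t|^{-4})$, and hence $y=O(|t|^{-3})$. Then $\dot\phi=O(|t|^{-2})$ would be integrable, and $a$ could not tend to zero.

Let $A\ne0$ and take any such families. Along them $d\cK/dt=O(|w|^{-8})$, so $\cK=O(|w|^{-7})$. For one of the two signs of $\eta$ this gives $\cP=O(|w|^{-7})$. The ratio $z/w$ has a limit, and $\dot z=1+o(1)$ forces the limit to be $i$. By the uniqueness in Appendix~\ref{appA}, the families lie on $\cP^u$ and $\cP^s$, with $T=iw[1+o(1)]$. The coordinates $(T,\cP)$ distort small distances by at most powers of $|w|$. Equation (\ref{dichotomy}) therefore gives
\begin{equation}
\chi=0\iff\operatorname{dist}\big(\Gamma^u(0,w),\Gamma^s(0,\cdot)\big)=O(e^{-3w/2})
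\quad(w\to+\infty).
\label{criterion}
\end{equation}
Hence the vanishing of $A$ and of $\chi$ is independent of the choices made in defining them. It is also invariant under $t$-periodic biholomorphic changes of $(y,a)$ that preserve the origin and the line $a=0$.

\subsection{The limit of small $\kappa$}

The inner system is the reduction of Eq.~(\ref{H}) with $\lambda\cos\varphi$ replaced by $\lambda e^{i\varphi}/2$. A canonical shift of $\varphi$ by a function of $I$ absorbs the factor $\lambda\sqrt{\kappa I}$. After a rescaling of time and momenta, the Hamiltonian becomes
\begin{equation}
\tfrac12\Pi^2-(1+e^{i\varphi})\Big(G+\frac\gamma G\Big)+MI,\qquad
G=\sqrt\gamma\,e^{-i\Theta},\quad \gamma=\frac{(\kappa M)^4}{4},
\label{Hgamma}
\end{equation}
where $\Pi$ is conjugate to $\Theta$. Its reduction along the circle $G=G_0e^{-iNt}$ is
\begin{equation}
\cH_\gamma=-My-N\big[c_\gamma-2My+2(1+ae^{iMt})(G+\gamma/G)\big]^{1/2}.
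\end{equation}
The resonance condition fixes $c_\gamma$: the mean of $N[c_\gamma+2G+2\gamma/G]^{-1/2}$ must equal $1$. The total energy $\cE$ has disappeared.

The physical circle is $G_0=\sqrt\gamma$. For small $\gamma$, the constant $c_\gamma$ is holomorphic and close to $N^2$, and the square root is regular for $\sqrt\gamma\le|G|\le1/8$ near $y=a=0$. Following solutions radially in $G$ is then a change of variables of the kind allowed above. We may thus take $G_0=1/8$. With this choice $\cH_\gamma$ is holomorphic at $\gamma=0$.

At $\gamma=0$, the substitution $\varphi=Mt$, $G=e^{u-iNt}$ turns the equations of motion of Eq.~(\ref{Hgamma}) into Eq.~(\ref{limit}). We carry the solutions of Appendix~\ref{appB} to the circle $|G|=G_0$. With $s=\log G$ and $Z=e^{i\varphi}G$, the complex trajectories satisfy
\begin{equation}
\frac{d\Pi}{ds}=\frac{G+Z}{\Pi},\qquad
\frac{d\log Z}{ds}=1-\frac M\Pi .
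\label{holonomy}
\end{equation}
We integrate along the segment from $s=u-iNt$ to $s=\log G_0-iNt$. Its length is $O(\log|w|)$, and $\Im s$ varies by a bounded amount on it. Initially $|Z|=|G|=O(|w|^{-2/M})$ and $\Pi=N+O(|w|^{-1/M})$. As long as $|Z|\le C|w|^{-2/M}$, we have
\begin{equation}
\Pi^2=N^2+2G+O(|w|^{-1/M}\log|w|).
\label{Pi}
\end{equation}
The rate $d\log Z/ds$ is then $1-M/N$, up to terms whose integral is bounded. Because $M\ge N$, the bound on $Z$ persists along the whole segment.

At the end of the segment, Eq.~(\ref{Pi}) gives $y\to0$. Integration of the second equation in Eq.~(\ref{holonomy}) shows that $\log Z-(M/N)u$ tends to a function of $t$. Since $e^{Mu}\sim c_0^Mw^{-2}$, the quantity $w^2a^N$ has a non-zero limit. We have thus obtained an unstable and a stable family for $\cH_0$, and so $A\neq0$ at $\gamma=0$.

In the variables $(\Pi,\log Z)$, Eq.~(\ref{holonomy}) has bounded derivatives along the segment, and its trajectories are uniformly transverse to the sections $\varphi=Mt$. By Gronwall's inequality, the transfer changes small distances by at most a power of $|w|$. Equations (\ref{dist}) and (\ref{criterion}) now give $\chi\ne0$ at $\gamma=0$. By continuity, both constants are non-zero for all small $\kappa$.

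\subsection{Continuation in $\kappa$}

With $G_0=\sqrt\gamma$, the Hamiltonian $\cH_\gamma$ depends holomorphically on $\kappa$ in a connected complex neighborhood of $(0,\infty)$. We choose the neighborhood so that $\bar\cH''(0)\neq0$ in it. The coefficient $A$ is not identically zero, so its zeros are isolated, and their complement is connected. On this complement $\chi$ is locally a holomorphic function, whose zero set does not depend on the local choices. It is non-zero for small real $\kappa$, so its zeros are isolated in the complement. The real zeros of $A$ and of $\chi$ therefore form a closed countable set bounded away from $0$. This proves Result 2.

\begin{thebibliography}{99}
\bibitem{ANP} K. Asano, K. Noba, and T. Petrosky, ``Analytical treatment of a non-integrable pendulum based on eigenvalue problem of the Liouville operator,'' arXiv:2503.19192 (2025).
\bibitem{Chirikov} B. V. Chirikov, Phys. Rep. \textbf{52}, 263 (1979).
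\bibitem{FS} E. Fontich and C. Sim\'o, Ergodic Theory Dynam. Systems \textbf{10}, 295 (1990).
\bibitem{BC} L. Biasco and L. Chierchia, ``On the measure of KAM tori in two degrees of freedom,'' arXiv:1912.02463 (2019).
\bibitem{Lazutkin} V. F. Lazutkin, Dokl. Akad. Nauk SSSR \textbf{313}, 268 (1990).
\bibitem{Treschev} D. Treschev, Physica D \textbf{116}, 21 (1998).
\bibitem{SV} C. Sim\'o and A. Vieiro, Physica D \textbf{240}, 732 (2011).
\bibitem{Gelfreich} V. G. Gelfreich, Commun. Math. Phys. \textbf{201}, 155 (1999).
\bibitem{BFGS} I. Baldom\'a, E. Fontich, M. Guardia, and T. M. Seara, ``Exponentially small splitting of separatrices beyond Melnikov analysis: rigorous results,'' arXiv:1201.5152 (2012).
\bibitem{BGM} I. Baldom\'a, D. Gil-Rams, and P. Mart\'in, ``Splitting of separatrices in generalized standard maps,'' arXiv:2611.19842 (2026).
\bibitem{Sauzin} D. Sauzin, Ann. Sci. \'Ecole Norm. Sup. \textbf{34}, 159 (2001).
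\bibitem{Suris} Yu. B. Suris, Nonlinearity \textbf{7}, 1225 (1994).
\bibitem{GS} V. Gelfreich and D. Sauzin, Ann. Inst. Fourier \textbf{51}, 513 (2001).
\bibitem{Gallavotti} G. Gallavotti, Commun. Math. Phys. \textbf{164}, 145 (1994).
\bibitem{BG} A. Berretti and G. Gentile, J. Math. Pures Appl. \textbf{78}, 159 (1999).
\bibitem{Moser} J. Moser, Commun. Pure Appl. Math. \textbf{9}, 673 (1956).
\bibitem{SM} C. L. Siegel and J. K. Moser, \emph{Lectures on Celestial Mechanics} (Springer, Berlin, 1971), Secs.~32--33.
\end{thebibliography}

\end{document}
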